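\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Bb}{\mathcal B}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Statistical manifolds and finite sample spaces]{Embeddings of statistical manifolds over sample spaces of asymptotically minimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth statistical manifold of dimension $n$, compact or not, has a proper isostatistical embedding into the space of positive probability measures on a set of $n^3/6+O(n^2)$ elements. The leading term cannot be lowered. For continuous statistical structures and $C^1$ embeddings, the least sufficient number of elements is of order $n^2$.
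\end{abstract}

\maketitle

{\it Keywords: Fisher metric, Chentsov-Amari tensor, statistical manifolds, finite sample spaces, free maps.}

\section{Introduction}

A {\bf statistical model}, that is, a family of probability measures parametrized by a manifold $M$, gives rise to two tensors on $M$: the Fisher metric and the Chentsov-Amari tensor. Lauritzen [Lauritzen1987] retained only these data, and called a manifold with a Riemannian metric $g$ and a symmetric 3-tensor $T$ a {\bf statistical manifold}. A map between statistical manifolds is {\bf isostatistical} if it pulls back both tensors of the target to those of the source. The basic model is the simplex $Cap^N_+$ of positive probability distributions on $N$ elementary events. Lauritzen asked whether every statistical manifold comes from a model. Amari asked whether every finite dimensional model can be embedded into some $Cap^N_+$.

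L\^e [L\^e2007, Main Theorem] proved that every {\it compact} statistical manifold embeds isostatistically into some $Cap^N_+$. The early paper [L\^e2005] announces this without compactness. The later accounts, however, obtain a finite sample space only for compact $M$, and use a countably infinite one in general; see [AJLS2017, Theorem 4.10] and [L\^e2022]. The proof in [L\^e2007] passes through a linear statistical space, which is impossible when $T$ is unbounded with respect to $g$. If one keeps count, that proof uses about $2n^3$ events for an immersion of an $n$-manifold, in both the smooth and the $C^1$ case. It starts from Gromov's theorem that any cubic form is induced from $\sum dy_i^3$ on a space of dimension about $n^3/2$ [Gromov1986, 2.4.9, 3.1.4]. Loi and Matta [L-M2021] work in dimension about $n^3/6$, but their result is perturbative: it concerns structures close to those already induced from a linear statistical space.

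Here we remove the compactness assumption and determine the asymptotic size of the sample space. Let $N_\infty(n)$ be the least $N$ such that every smooth statistical manifold of dimension $n$ has a smooth isostatistical embedding into $Cap^N_+$. Define $N_1(n)$ in the same way for continuous $g,T$ and $C^1$ embeddings. The Main Theorem (section 5) and Proposition 4.1 give
$$\binom{n+2}{3}+\binom{n+1}{2}+1\ \le\ N_\infty(n)\ \le\ \binom{n+2}{3}+13n^2+19n+14,$$
$$\frac{n(n+5)}{6}+1\ \le\ N_1(n)\ \le\ 8n^2+22n+6 .$$
In particular both numbers are finite, $N_\infty(n)=n^3/6+O(n^2)$, and $N_1(n)$ is of order $n^2$. The lower bounds are local, so these rates are also optimal for compact manifolds, where the upper bounds are new as well. We do not determine the coefficient of $n^2$ in either case.

Several ideas are borrowed. The plan of inducing $T$ first, and then correcting the metric by a map that induces the zero cubic form, is that of [L\^e2007]. Freeness with respect to a cubic form is from [Gromov1986, 3.1.4]. Composing a periodic map that is free on planes with a strongly expanding immersion is the device of the Compression Lemma in [Gromov2022, 1.E], which treats metrics on compact manifolds. We avoid the loss of derivatives by adapting the trick of [G\"unther1989] to cubic forms. In the $C^1$ case we use the iteration scheme of [Nash1954]; compare [Gromov1986, 2.4.9]. The main new ingredients are an explicit periodic free map with only $n^3/6+O(n^2)$ components that induces the zero cubic form (Proposition 3.2), and a change of scale, varying from point to point, that makes any statistical manifold uniformly small and almost flat (Lemma 5.4).

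\section{Statistical manifolds and measures on a finite set}

{\bf 2.1. Conventions.} Manifolds are smooth, second countable and of dimension $n\ge1$. We assume that they have no boundary. This is no restriction, since one can attach a collar and extend $g$ and $T$ over it. We write $g_0$ for a Euclidean metric, $\R_+=(0,\infty)$, and
$$m=2n,\qquad s_2=\binom{n+1}{2},\qquad s_3=\binom{n+2}{3}.$$
Symmetric $k$-tensors are regarded as homogeneous polynomials on the tangent spaces and are multiplied as such. They are the sections of a bundle $S^k$. Given a metric with Levi-Civita connection $\nabla$, we put
$$(DB)(X)=(\nabla_XB)(X,\dots,X).$$
The operator $D$ raises the degree by one and satisfies the Leibniz rule. On functions $Df=df$.

\hd{2.2. Cube roots of measures.} The statistical structure of $Cap^N_+=\{p\in\R^N_+:\sum p_i=1\}$ is
$$g^F=\sum\frac{dp_i^2}{p_i},\qquad T^{A-C}=\sum\frac{dp_i^3}{p_i^2}.$$
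We use the coordinates $y_i=3p_i^{1/3}$, which are the $\alpha$-representation of [A-N2000] with $\alpha=1/3$. For a $C^1$ map $y:M\to\R^q_+$ put
$$\mu_y=\frac1{27}\sum y_i^3,\qquad g_y=\frac13\sum y_i\,dy_i^2,\qquad T_y=\sum dy_i^3.$$
With $p_i=(y_i/3)^3$ these are $\sum p_i$, $\sum dp_i^2/p_i$ and $\sum dp_i^3/p_i^2$. So an isostatistical map $(M,g,T)\to Cap^q_+$ is the same thing as a map $y$ with
$$\mu_y=1,\qquad g_y=g,\qquad T_y=T.\leqno(2.2.1)$$
All three quantities add up when two lists of functions are joined. By the Cauchy-Schwarz inequality,
$$(d\mu_y)^2\le\mu_y\,g_y.\leqno(2.2.2)$$

\hd{2.3. Lemma.} {\it Fix a smooth metric on $M$ and a positive continuous function $\delta$. There is a smooth function $\sigma>0$ with $|\nabla^j\sigma|\le\delta$ for $0\le j\le6$.}

\medskip
{\it Proof.} Take a locally finite partition of unity $(\chi_\nu)_{\nu\ge1}$ with compact supports. Choose $\eps_\nu>0$ with $\eps_\nu|\nabla^j\chi_\nu|\le2^{-\nu}\delta$ for $j\le6$, and put $\sigma=\sum\eps_\nu\chi_\nu$.\QED

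\section{Periodic null maps into linear statistical spaces}

In this section we work on $(\R^m,g_0)$ with coordinates $\theta_1,\dots,\theta_m$. Periodic means $2\pi$-periodic in each coordinate. We denote by $\xi_\kappa$ the $m(m+1)/2$ linear forms $\theta_a$ and $\theta_a+\theta_b$, $a<b$. Their squares are a basis of the quadratic forms on $\R^m$. We shall use the identity
$$d\xi_\kappa^2=(d\cos\xi_\kappa)^2+(d\sin\xi_\kappa)^2.\leqno(3.0)$$

\hd{3.1. Definition.} A smooth map $H:\R^m\to\R^q$ is {\bf null} if $\sum dH_i^3=0$. It is {\bf free on $n$-planes} if, at every point $\theta$ and for every $n$-dimensional subspace $\Pi\subset\R^m$, the linear map
$$\Phi_{\theta,\Pi}:\R^q\to S^2\Pi^*\oplus S^3\Pi^*,\qquad v\mapsto\Big(3\sum v_i\,dH_i^2,\ -3\sum v_i\,D(dH_i^2)\Big)\Big|_\Pi$$
is onto.

\hd{3.2. Proposition.} {\it For $q=s_3+11n^2+7n$ there is a periodic null map $H:\R^m\to[2,\infty)^q$ which is free on $n$-planes.}

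\medskip
Put $t=s_3+n^2+m$. We first choose frequencies and phases.

\hd{3.3. Lemma.} {\it There are linear forms $\ell_1,\dots,\ell_t$ on $\R^m$ with integer coefficients, and real numbers $c_1,\dots,c_t$, with the following properties.

a) For every $n$-plane $\Pi$, any $s_3+n^2$ of the cubes $\ell_i^3|_\Pi$ span $S^3\Pi^*$.

b) At every point, at most $m$ of the functions $\sin2(\ell_i+c_i)$ vanish.}

\medskip
{\it Proof.} a) Fix a set $I$ of $s_3+n^2$ indices. Consider the pairs $(\Pi,[\lambda])$, where $\lambda$ is a nonzero linear functional on $S^3\Pi^*$, taken up to scale. They form a compact real algebraic manifold of dimension $n^2+s_3-1=|I|-1$. Cubes span $S^3\Pi^*$, so for each pair the equation $\lambda(\ell^3|_\Pi)=0$ defines a proper algebraic subset of $(\R^m)^*$. Hence the semialgebraic set
$$\{(\Pi,[\lambda],(\ell_i)_{i\in I}):\ \lambda(\ell_i^3|_\Pi)=0\text{ for all }i\in I\}$$
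has dimension at most $|I|-1+|I|(m-1)<|I|m$. Its projection to the space of tuples $(\ell_i)_{i\in I}$ is therefore nowhere dense. It is closed by compactness. There are finitely many $I$, so a) holds for an open dense set of tuples. Take a rational one and clear denominators.

b) Let $J$ be a set of $m+1$ indices. If the functions indexed by $J$ have a common zero, then $(c_i)_{i\in J}$ lies in
$$\{(-\ell_i(\theta))_{i\in J}:\theta\in\R^m\}+\tfrac\pi2\Z^{m+1}.$$
This set has measure zero in $\R^{m+1}$, so almost every choice of the $c_i$ works.\QED

{\it Proof of Proposition 3.2.} Put $f_i=\sin(\ell_i+c_i)$ and $b_i=f_i-f_i^3/3$. Then $df_i^3=db_i\,d\ell_i^2$. Write $\ell_i^2=\sum_\kappa a_{i\kappa}\xi_\kappa^2$ and set $w_\kappa=-\frac16\sum_ia_{i\kappa}b_i$. Then
$$\sum_idf_i^3=-6\sum_\kappa dw_\kappa\,d\xi_\kappa^2.\leqno(3.4)$$
As components of $H$ we take the $f_i$ and, for each $\kappa$, the five functions
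$$w_\kappa\pm\cos\xi_\kappa,\qquad w_\kappa\pm\sin\xi_\kappa,\qquad-4^{1/3}w_\kappa,\leqno(3.5)$$
all shifted by a large constant. They are periodic, and their number is $t+5n(2n+1)=q$. By (3.0), the cubes of the differentials of the functions (3.5) add up to $6\,dw_\kappa\,d\xi_\kappa^2$. By (3.4), $H$ is null.

The squares of the differentials of the first four functions in (3.5) add up to $4\,dw_\kappa^2+2\,d\xi_\kappa^2$, and the fifth gives $4^{2/3}dw_\kappa^2$. So $d\xi_\kappa^2$ is a combination of the $dH_i^2$ with constant coefficients. Since $D(d\xi_\kappa^2)=0$, the image of $\Phi_{\theta,\Pi}$ contains $(\xi_\kappa^2|_\Pi,0)$ for all $\kappa$. Hence it contains $S^2\Pi^*\oplus0$. Finally,
$$D(df_i^2)=-\sin2(\ell_i+c_i)\,d\ell_i^3 .$$
By Lemma 3.3.b at least $s_3+n^2$ of the scalar factors are nonzero at $\theta$. By Lemma 3.3.a these forms span $S^3\Pi^*$. Thus $\Phi_{\theta,\Pi}$ is onto.\QED

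For $C^1$ embeddings a smaller map suffices.

\hd{3.6. Example.} Let $K$ have the components $3\pm\cos\xi_\kappa$ and $3\pm\sin\xi_\kappa$ for all $\kappa$, together with a second copy of $3\pm\cos\theta_a$ and $3\pm\sin\theta_a$ for all $a$. This is a periodic null map $\R^m\to[2,4]^q$ with $q=2m(m+1)+4m=8n^2+12n$. By (3.0), every quadratic form on $\R^m$ is a combination of the $dK_i^2$ with constant coefficients.

\section{Obstructions to embeddings}

The lower bounds come from counting jets, as in the Riemannian case [G-R1970].

\hd{4.1. Proposition.} {\it Let $x$ be a point of an $n$-manifold $M$. Suppose that every smooth statistical structure on $M$ is induced near $x$ by a $C^{k+1}$ map into $Cap^N_+$, where $k\ge0$. Then
$$N-1\ge\frac{k+1}{n+k+1}\,(s_2+s_3).$$
In particular $N_1(n)\ge n(n+5)/6+1$ and $N_\infty(n)\ge s_3+s_2+1$.}

\medskip
{\it Proof.} The $k$-jet at $x$ of the induced structure is a smooth function of the $(k+1)$-jet of the map. The $(k+1)$-jets of maps form a manifold of dimension $(N-1)\binom{n+k+1}{n}$. The $k$-jets of statistical structures on $M$ fill an open subset of a vector space of dimension $(s_2+s_3)\binom{n+k}{n}$. By Sard's theorem the first dimension is at least the second, which is the stated inequality. For the last assertion, note that $s_2+s_3=n(n+1)(n+5)/6$, and take $k=0$ and $k\to\infty$.\QED

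\section{Existence of isostatistical embeddings into $Cap^N_+$}

{\bf Main Theorem.} {\it Let $(M,g,T)$ be a statistical manifold of dimension $n$, not necessarily compact or complete.

a) If $g$ and $T$ are smooth, there is a smooth proper isostatistical embedding of $M$ into $(Cap^N_+,g^F,T^{A-C})$ with
$$N=\binom{n+2}{3}+13n^2+19n+14.$$

b) If $g$ and $T$ are continuous, there is a $C^1$ proper isostatistical embedding of $M$ into $(Cap^N_+,g^F,T^{A-C})$ with
$$N=8n^2+22n+6.$$}

We refer to a) and b) as the smooth case and the continuous case. The proof has two parts. Theorem 5.1 induces $T$ while using little mass and little of the metric. Theorem 5.3 supplies the remaining mass and metric without changing $T$.

\hd{5.1. Theorem.} {\it Let $q=s_3+11n^2+7n$ in the smooth case and $q=8n^2+12n$ in the continuous case. For every number $\delta>0$ there is a map $y:M\to\R^q_+$, smooth or $C^1$ respectively, with
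$$T_y=T,\qquad\mu_y\le\delta,\qquad g_y\le\delta g.$$}

\hd{5.2. The theorems of Nash and Gromov.} {\it Every smooth Riemannian $n$-manifold, compact or not, has a smooth isometric immersion into $\R^k$ with $k=(n+2)(n+3)/2$} [Gromov1986, 3.1.7]; see also [Nash1956], [G\"unther1991]. {\it Every $n$-manifold with a continuous Riemannian metric has a $C^1$ isometric immersion into $\R^k$ with $k=2n+1$} [Nash1954].

\hd{5.3. Theorem.} {\it Let $k$ be as in 5.2. Let $y$ be a smooth (resp. $C^1$) map from $M$ to some $\R^l_+$ with $\mu_y\le1/6$ and $g_y\le g/2$. Then there is a smooth (resp. $C^1$) map $z:M\to\R^{4k}_+$ with
$$\mu_z=1-\mu_y,\qquad g_z=g-g_y,\qquad T_z=0.$$}

{\it Proof.} Put $r=(1/3-\mu_y)^{1/2}$, so that $1/6\le r^2<1/3$. By (2.2.2),
$$3\,dr^2=\frac{3(d\mu_y)^2}{4r^2}\le\frac34\,g_y.$$
Hence $g-g_y-3\,dr^2\ge g/8$. By 5.2 there is $F:M\to\R^k$ with
$$\sum dF_j^2=\frac{k}{3r^2}\,(g-g_y-3\,dr^2).$$
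Let $c=(9/(2k))^{1/3}$, and let $z$ consist of the $4k$ positive functions
$$c\,(1\pm r\cos F_j),\qquad c\,(1\pm r\sin F_j).$$
Their differentials come in opposite pairs, so $T_z=0$. Moreover
$$\mu_z=\frac{kc^3}{27}(4+6r^2)=\frac23+r^2=1-\mu_y,$$
$$g_z=\frac{2c^3}{3}\Big(k\,dr^2+r^2\sum dF_j^2\Big)=g-g_y.$$
\QED

We turn to Theorem 5.1. We look for $y$ in the form $Au$, where $A$ is a small positive function and $u$ is bounded and oscillates rapidly. Both the amplitude and the frequency have to vary over $M$.

Let $\psi:M\to\R^m$ be a smooth immersion, $\vartheta$ a smooth 1-form and $S$ a symmetric 3-tensor. For $0<\eps\le1$ we call $(\psi,\vartheta,S)$ {\bf $\eps$-small} if the metric $\hat g=\psi^*g_0$ is complete and
$$|\hat\nabla^j\psi|_{\hat g}\le\eps\quad(2\le j\le6),\qquad|\hat\nabla^j\vartheta|_{\hat g}\le\eps,\quad|\hat\nabla^jS|_{\hat g}\le\eps\quad(0\le j\le3).$$
Here $\hat\nabla$ is the Levi-Civita connection of $\hat g$. In the smooth case $S$ is smooth. In the continuous case $S$ is continuous, and its bound is required only for $j=0$.

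\hd{5.4. Lemma.} {\it For every $\eps\in(0,1]$ there are an immersion $\psi:M\to\R^m$ and a smooth function $A$ with $0<A\le\eps$, such that $(\psi,\,d\log A,\,A^{-3}T)$ is $\eps$-small and $A^3\hat g\le\eps g$.}

\medskip
{\it Proof.} There is an immersion $\iota$ of $M$ into the unit sphere $S^{2n-1}\subset\R^m$. This is clear for $n=1$, and for $n\ge2$ it follows from Whitney's theorem that $M$ immerses into $\R^{2n-1}$ [Whitney1944]. In this proof $\nabla$ and $|\cdot|$ refer to $\gamma=\iota^*g_0$. Let $\sigma>0$ be smooth with $|\nabla^j\sigma|\le1$ for $0\le j\le6$, and put
$$\psi=\sigma^{-7}\iota,\qquad A=\sigma^6.$$
The letter $c$ will denote continuous functions on $M$ that do not depend on $\sigma$. Since $|\iota|=1$,
$$\hat g=\sigma^{-14}\gamma+49\,\sigma^{-16}d\sigma^2,\qquad\text{so}\qquad\sigma^{-14}\gamma\le\hat g\le50\,\sigma^{-16}\gamma.$$
Thus $|\hat g^{-1}|\le c\sigma^{14}$ and $|\nabla^j\hat g|\le c\sigma^{-16-j}$ for $j\le5$. Differentiating the inverse gives $|\nabla^j\hat g^{-1}|\le c\sigma^{14-3j}$. The tensor $\Gamma=\hat\nabla-\nabla$ is a sum of contractions of $\hat g^{-1}\otimes\nabla\hat g$. Hence $|\nabla^j\Gamma|\le c\sigma^{-3-3j}$ for $j\le4$.

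Let $B$ be a covariant $l$-tensor with $|\nabla^iB|\le c\sigma^{a-i}$ for $i\le j$. Here $j\le5$, or $j\le6$ if $l=0$. Expanding $\hat\nabla=\nabla+\Gamma$ gives $|\hat\nabla^jB|\le c\sigma^{a-3j}$. Since $\hat g\ge\sigma^{-14}\gamma$, it follows that
$$|\hat\nabla^jB|_{\hat g}\le c\,\sigma^{7(l+j)}\sigma^{a-3j}=c\,\sigma^{a+7l+4j}.$$
For $\psi$, $d\log A$ and $A^{-3}T$ we have $(a,l)=(-7,0)$, $(-1,1)$ and $(-18,3)$. The resulting exponents are $4j-7$, $4j+6$ and $4j+3$. They are all at least $1$ in the required ranges of $j$. Also $A^3\hat g\le50\sigma^2\gamma$.

So all the required inequalities hold once $\sigma$ is smaller than a suitable positive continuous function. We may also require $\sigma^{-14}\gamma$ to dominate a fixed complete metric, and then $\hat g$ is complete. Lemma 2.3 provides such a $\sigma$.\QED

For a map $u:M\to\R^q$ we write
$$\eta_i(u)=du_i+u_i\vartheta,\qquad\Theta(u)=\sum\eta_i(u)^3.$$

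\hd{5.5. Lemma.} {\it Let $q$ be as in Theorem 5.1. There are $\eps_0>0$ and $C_0$, depending only on $n$, with the following property. If $(\psi,\vartheta,S)$ is $\eps$-small and $\eps\le\eps_0$, then the equation $\Theta(u)=S$ has a solution $u:M\to[1,C_0]^q$ with $|du|_{\hat g}\le C_0$. The solution is smooth in the smooth case and $C^1$ in the continuous case.}

\medskip
{\it Proof of Theorem 5.1, assuming Lemma 5.5.} Take $\psi$ and $A$ from Lemma 5.4 with $\eps\le\eps_0$. Apply Lemma 5.5 to $\vartheta=d\log A$ and $S=A^{-3}T$, and put $y=Au$. Then $dy_i=A\,\eta_i(u)$, so $T_y=A^3S=T$. With $C$ depending only on $n$, we have $\mu_y\le CA^3\le C\eps$ and $g_y\le CA^3\hat g\le C\eps g$. Choose $\eps\le\delta/C$.\QED

In the two proofs of Lemma 5.5 below, all norms, $\nabla$ and $D$ refer to $\hat g$. The letter $C$ denotes constants depending only on $n$, the maps $H$ and $K$ of section 3 being fixed. The number $\eps$ is small in terms of $n$.

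\medskip
{\it Proof of Lemma 5.5 in the smooth case.}

\underline{Step 1: the linear theory.} The second fundamental form of $\psi$ is $\nabla^2\psi$. By the Gauss equation, the curvature $\mathrm{Rm}$ and its first four derivatives are bounded by $C\eps$. Along curves of bounded length the tangent planes turn by at most $C\eps$. By completeness, each $x\in M$ therefore has a neighbourhood that $\psi$ maps diffeomorphically onto a graph over the ball of radius $2$ in $d\psi(T_xM)$. The graphing function has $C^6$ norm at most $C\eps$.

Fix $\alpha=1/2$. For a tensor field, let $\|\cdot\|_{j,\alpha}$ be the supremum over $x$ of its $C^{j,\alpha}$ norms on the unit balls of these charts. Let $C^{j,\alpha}$ be the Banach space on which this norm is finite. For $j\le2$ the product estimates, and the interior Schauder estimates [D-N1955], hold with constants depending only on $n$.

Put $\Delta=\operatorname{tr}\nabla^2$ and $\Lambda=1-\Delta$. We claim that, on sections of $S^2$ and $S^3$,
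$$\Lambda:C^{2,\alpha}\to C^{0,\alpha}\ \text{ is invertible, and }\ \|\Lambda^{-1}\|\le C.\leqno(5.5.1)$$
We may work on one component of $M$. Given $F\in C^{0,\alpha}$, solve $\Lambda W=F$ with zero boundary values on the members of an exhaustion by smooth compact domains (on the whole component, if it is compact). This is possible because $\Lambda$ is positive. The inequality
$$\tfrac12\Delta|W|^2\ge|W|^2-|W||F|$$
gives $\sup|W|\le\sup|F|$. By the Schauder estimates a subsequence converges to a global solution with $\|W\|_{2,\alpha}\le C\|F\|_{0,\alpha}$.

For injectivity we use the maximum principle of [Omori1967]. On a complete manifold with sectional curvature bounded below, a smooth bounded function $f$ admits points $x_\nu$ with $f(x_\nu)\to\sup f$ and $\limsup\Delta f(x_\nu)\le0$. If $\Lambda W=0$, then $W$ is smooth and $\Delta|W|^2\ge2|W|^2$. Hence
$$W\text{ bounded and }\Lambda W=0\quad\Longrightarrow\quad W=0.\leqno(5.5.2)$$
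This proves (5.5.1).

\underline{Step 2: uniform freeness.} Let $h=H\circ\psi$, with $H$ from Proposition 3.2. Then $\sum dh_i^3=0$, and $|\nabla^jh|\le C$ for $0\le j\le6$. Define a bundle map
$$\Phi:M\times\R^q\to S^2\oplus S^3,\qquad\Phi v=\Big(3\sum v_i\,dh_i^2,\ -3\sum v_i\,D(dh_i^2)\Big).$$
Identify $T_xM$ isometrically with $\Pi=d\psi(T_xM)$. We have
$$\nabla^2h_i=(\partial^2H_i)(d\psi,d\psi)+(\partial H_i)(\nabla^2\psi),$$
so $\Phi_x$ differs from $\Phi_{\psi(x),\Pi}$ by at most $C\eps$. The surjections $\Phi_{\theta,\Pi}$ form a continuous family over a compact space, the product of a torus and a Grassmannian. Hence $\Phi\Phi^*\ge C^{-1}$ for small $\eps$. The right inverse $E=\Phi^*(\Phi\Phi^*)^{-1}$ is then smooth, and $|\nabla^jE|\le C$ for $j\le3$.

We look for $u=h+v$ with $v=EW$, where $W=(Q,R)$ is a section of $S^2\oplus S^3$. Since $\Phi v=(Q,R)$, the Leibniz rule gives $3\sum dh_i^2\,dv_i=DQ+R$. Writing $\eta_i=\eta_i(h+v)$, we get
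$$\Ee:=\Theta(h+v)-S=DQ+R+\Nn(v),$$
$$\Nn(v):=\sum\big(\eta_i^3-dh_i^3-3\,dh_i^2\,dv_i\big)-S.$$
The expression $\Nn(v)$ is a polynomial of degree at most three in $(v,dv)$. For $\vartheta=0$ and $S=0$ it equals $\sum(3\,dh_i\,dv_i^2+dv_i^3)$. So each of its terms of degree zero or one contains a factor $\vartheta$ or $S$.

\underline{Step 3: removing the third derivatives.} For smooth $v$ put
$$\Pp(v)=-3\sum(\eta_i^2-dh_i^2)\,\Delta v_i,\qquad\Rr(v)=\Lambda\Nn(v)-D\Pp(v).$$
The third derivatives of $v$ enter $\Lambda\Nn(v)$ only through $-3\sum(\eta_i^2-dh_i^2)\,\Delta dv_i$. They enter $D\Pp(v)$ only through $-3\sum(\eta_i^2-dh_i^2)\,d\Delta v_i$. By the Bochner formula, $\Delta dv_i-d\Delta v_i=\mathrm{Ric}(\nabla v_i,\cdot)$.

Hence $\Rr(v)$, like $\Pp(v)$, is a polynomial of degree at most three in $(v,\nabla v,\nabla^2v)$. We use this polynomial to define $\Rr(v)$ for $v\in C^{2,\alpha}$. The coefficients of $\Pp$ and $\Rr$ are polynomials in $\mathrm{Ric}$, the derivatives of $h$ of order at most three, and the derivatives of $\vartheta$ and $S$ of order at most two. Every term of degree zero or one contains $\vartheta$, $S$ or one of their derivatives.

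By the Ricci identities, $[\Lambda,D]Q=\Lambda DQ-D\Lambda Q$ is a sum of contractions of $\mathrm{Rm}\otimes\nabla Q$ and $\nabla\mathrm{Rm}\otimes Q$. For smooth $W$ we have
$$\Lambda\Ee=D\big(\Lambda Q+\Pp(v)\big)+\big(\Lambda R+[\Lambda,D]Q+\Rr(v)\big).\leqno(5.5.3)$$
We therefore consider the second order system
$$\Lambda W=\Ff(W):=-\big(\Pp(EW),\ [\Lambda,D]Q+\Rr(EW)\big).\leqno(5.5.4)$$

\underline{Step 4: the fixed point.} By Steps 1--3, $\Ff(W)$ is a polynomial of degree at most three in $(W,\nabla W,\nabla^2W)$ with smooth coefficients. The $C^1$ norms of the coefficients are at most $C$. For the terms of degree zero and one they are at most $C\eps$. Thus, on the ball $\|W\|_{2,\alpha}\le\sqrt\eps$,
$$\|\Ff(W)\|_{0,\alpha}\le C\eps,\qquad\|\Ff(W)-\Ff(W')\|_{0,\alpha}\le C\sqrt\eps\,\|W-W'\|_{2,\alpha}.$$
By (5.5.1), for small $\eps$ the map $\Lambda^{-1}\Ff$ is a contraction of this ball into itself. Its fixed point $W$ solves (5.5.4).

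Along $W$, the derivative of $\Ff$ with respect to $\nabla^2W$ is at most $C\sqrt\eps$. So (5.5.4) is elliptic at $W$. A $C^{2,\alpha}$ solution of a smooth second order system that is elliptic at this solution is smooth [Morrey1966, 6.8]. Hence $W$ is smooth, and (5.5.3) gives $\Lambda\Ee=0$. Since $\Ee$ is bounded, $\Ee=0$ by (5.5.2). Finally $|v|+|dv|\le C\sqrt\eps\le1$ and $h_i\ge2$, so $u=h+v$ satisfies the required bounds.\QED

{\it Proof of Lemma 5.5 in the continuous case.} Now let $h=K\circ\psi$, with $K$ from Example 3.6. Again $\sum dh_i^3=0$. Put $\phi_\kappa=\xi_\kappa\circ\psi$, and let $\Bb$ be the list of the functions $\pm\cos\psi_a$, $\pm\sin\psi_a$. For each $\beta\in\Bb$ the function $3+\beta$ occurs twice among the $h_i$. By Example 3.6, the bundle map $L_0:M\times\R^q\to S^2$, $L_0v=\sum v_i\,dh_i^2$, has a right inverse bounded by $C$. The next sublemma adds one elementary cubic form.

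\hd{5.6. Sublemma.} {\it Let $\rho>0$ be small in terms of $n$, and let $u$ be smooth with $|\eta(u)-dh|\le\rho$. Let $\beta\in\Bb$, let $\phi$ be one of the $\phi_\kappa$, and let $a$ be a smooth compactly supported function with $|a|\le\rho$. For every $\tau>0$ there is a smooth $u'$, equal to $u$ outside the support of $a$, such that pointwise
$$|u'-u|\le\tau,\qquad|\eta(u')-\eta(u)|\le C|a|+\tau,$$
$$|\Theta(u')-\Theta(u)-a^2\,d\beta\,d\phi^2|\le C\rho\,a^2+\tau.$$}

{\it Proof.} Write $\eta=\eta(u)$ and $Lv=\sum v_i\eta_i^2$. Since $|L-L_0|\le C\rho$, the right inverse $L^+=L^*(LL^*)^{-1}$ is smooth and bounded by $C$. Let $e^0\in\R^q$ have the entries $1/\sqrt3$ and $-1/\sqrt3$ at the two places where $3+\beta$ occurs, and zeros elsewhere. Then $L_0e^0=0$ and $\frac32\sum(e_i^0)^2dh_i=d\beta$. Put
$$e=e^0-L^+Le^0,\qquad\zeta=\frac32\sum e_i^2\eta_i,\qquad e'=-\frac13L^+(\zeta\,d\phi).$$
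Then $Le=0$, $|e-e^0|\le C\rho$, $|\zeta-d\beta|\le C\rho$ and $|e'|\le C$. For large $\lambda$ set
$$u'=u+\frac a\lambda\,e\sin\lambda\phi+\frac{a^2}{2\lambda}\,e'\sin2\lambda\phi.$$
As $a$ has compact support, we have, uniformly as $\lambda\to\infty$,
$$u'=u+o(1),\qquad\eta(u')=\eta+b\,d\phi+o(1),$$
where $b=ae\cos\lambda\phi+a^2e'\cos2\lambda\phi$. Moreover
\begin{align*}
\sum(\eta_i+b_i\,d\phi)^3-\sum\eta_i^3&=3\,d\phi\,Lb+3\,d\phi^2\sum b_i^2\eta_i+d\phi^3\sum b_i^3\\
&=a^2\,(-\cos2\lambda\phi+2\cos^2\lambda\phi)\,\zeta\,d\phi^2+O(|a|^3)\\
&=a^2\,\zeta\,d\phi^2+O(|a|^3).
\end{align*}
The last error is at most $C|a|^3\le C\rho a^2$. It remains to take $\lambda$ large.\QED

{\it Continuation of the proof.} Let $S'$ be a continuous cubic form with $|S'|\le\delta$. Extend it to $\R^m$ at each point by orthogonal projection onto $d\psi(T_xM)$. The products $\theta_a\xi_\kappa^2$ span the cubic forms on $\R^m$, and
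$$d\psi_a=\cos\psi_a\,d\sin\psi_a-\sin\psi_a\,d\cos\psi_a.$$
Hence $S'=\sum c_{\beta\kappa}\,d\beta\,d\phi_\kappa^2$ with continuous coefficients bounded by $C\delta$. Since $\Bb=-\Bb$, we may take $c_{\beta\kappa}\ge0$.

Approximate each $\sqrt{c_{\beta\kappa}}$ uniformly by a smooth function. Multiply these by smooth functions $\chi_l$ with $\sum\chi_l^2=1$, whose supports are compact, locally finite and of multiplicity at most $n+1$. This gives smooth functions $a_\nu$ with compact, locally finite supports, and choices $\beta_\nu\in\Bb$, $\phi_\nu\in\{\phi_\kappa\}$, such that
$$\Big|S'-\sum_\nu a_\nu^2\,d\beta_\nu\,d\phi_\nu^2\Big|\le\frac\delta8,\qquad\sum_\nu|a_\nu|\le C\sqrt\delta.\leqno(5.6.1)$$

Start with $u^0=h$. Then $|\eta(u^0)-dh|$ and $|S-\Theta(u^0)|$ are at most $\delta_0:=C\eps$. Put $\delta_j=2^{-j}\delta_0$, and suppose that $u^j$ is smooth with $|S-\Theta(u^j)|\le\delta_j$. Decompose $S'=S-\Theta(u^j)$ as in (5.6.1). Apply Sublemma 5.6 for $\nu=1,2,\dots$ in turn, with tolerances $\tau_\nu$ of sum at most $\delta_j/8$. Each compact set is affected only finitely many times, so the result $u^{j+1}$ is smooth. It satisfies
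$$|u^{j+1}-u^j|\le\delta_j,\qquad|\eta(u^{j+1})-\eta(u^j)|\le C\sqrt{\delta_j},$$
$$|S-\Theta(u^{j+1})|\le\Big(\frac14+C\rho\Big)\delta_j.$$
The second bound also holds for all the intermediate maps.

Fix $\rho$ so small that $C\rho\le1/4$ in the third bound. Since $\sum_j\sqrt{\delta_j}\le C\sqrt\eps$, for small $\eps$ the hypotheses $|\eta-dh|\le\rho$ and $|a_\nu|\le\rho$ of the sublemma hold at every step. So the induction proceeds. The sequences $u^j$ and $du^j=\eta(u^j)-u^j\vartheta$ converge uniformly. The limit $u$ is $C^1$, solves $\Theta(u)=S$, and satisfies $|u-h|\le1$ and $|du|\le C$. This completes the proof of Lemma 5.5, and with it the proof of Theorem 5.1.\QED

{\it Proof of the Main Theorem.} By Whitney's embedding theorem there is a smooth proper embedding $J:M\to\R^{2n+1}$. Put
$$x=(x_0,\dots,x_{2n+1})=\sigma\cdot(1,e^{J_1},\dots,e^{J_{2n+1}}).$$
By Lemma 2.3 we can choose $\sigma>0$ so that $\mu_x\le1/12$ and $g_x\le g/4$. Theorem 5.1, applied to $(M,g,T-T_x)$ with $\delta=1/12$, gives a map $y$ such that
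$$T_{(x,y)}=T,\qquad\mu_{(x,y)}\le1/6,\qquad g_{(x,y)}\le g/2.$$
Theorem 5.3, applied to $(x,y)$, gives a map $z$ such that $(x,y,z)$ satisfies (2.2.1). We obtain an isostatistical map $p:M\to Cap^N_+$ with $N=2n+2+q+4k$. In the two cases this number is
$$2n+2+(s_3+11n^2+7n)+2(n+2)(n+3)=s_3+13n^2+19n+14,$$
$$2n+2+(8n^2+12n)+4(2n+1)=8n^2+22n+6.$$

Number the coordinates of $p$ from $0$. Then $J_a=\frac13\log(p_a/p_0)$ for $1\le a\le2n+1$. So the proper embedding $J$ is the composition of $p$ with a smooth map $Cap^N_+\to\R^{2n+1}$. Hence $p$ is a proper embedding.\QED

\hd{5.7. Corollary.} {\it Every finite dimensional statistical model whose Fisher metric is positive definite, and whose Fisher metric and Chentsov-Amari tensor are smooth, is isomorphic as a statistical manifold to a closed submanifold of $Cap^N_+$, where $N$ depends only on its dimension.}

\medskip
This answers Amari's question with no assumption on the parameter space. For instance, $108$ elementary events suffice for every such two-dimensional model, including the whole family of normal distributions on the line.

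\end{document}
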